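\documentclass[letterpaper,abstract=true,DIV=14,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\row}{row}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A Simple Optimal Algorithm for Sorting Pattern-Avoiding Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Opler proved that a sequence of length $n$ avoiding an unknown permutation $\pi$ can be sorted deterministically in $O((\log c_\pi+1)\cdot n)$ time, where $c_\pi$ is the F\"uredi--Hajnal limit of $\pi$.
We give a short proof of this theorem.
Our algorithm consists of merge sort on small blocks, two recursive calls and one two-way merge, and it uses no data structure other than arrays.
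The analysis counts the 1-entries of one matrix per call, and repeated values need no separate treatment.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Sorting by comparisons takes $\Omega(n\log n)$ time because there are $n!$ orders to tell apart.
Forbidding a single pattern leaves only exponentially many orders, and Opler~\cite{Opl24} showed that linear time is then enough.
The purpose of this paper is to give an elementary proof of that result.

Let $\pi=\pi_1,\dots,\pi_\ell$ be a permutation.
An \emph{occurrence} of $\pi$ in a sequence $S$ is a subsequence $x_1,\dots,x_\ell$ in which $x_p<x_q$ holds exactly when $\pi_p<\pi_q$.
If there is no occurrence, then $S$ \emph{avoids} $\pi$.
The sequence $S$ may contain repeated values.

\paragraph{Lower bounds.}
Marcus and Tardos~\cite{MT04} proved that an $m\times m$ binary matrix avoiding $\pi$ has $O_\pi(m)$ 1-entries.
The best constant in this bound is the \emph{F\"uredi--Hajnal limit} $c_\pi$.
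By a theorem of Cibulka~\cite{Cib09}, the exponential growth rate of the number of $\pi$-avoiding permutations is polynomially related to $c_\pi$.
Hence, for large $n$, sorting them requires $\Omega((\log c_\pi+1)\cdot n)$ comparisons.
A theorem of Fredman~\cite{Fre76} provides a decision tree of matching depth, but no fast way to find it.

\paragraph{Pattern-specific and pattern-agnostic algorithms.}
Linear-time algorithms tailored to particular short patterns are due to Knuth~\cite{Knu68} and Arthur~\cite{Art07}.
Chalermsook, Goswami, Kozma, Mehlhorn and Saranurak~\cite{CGKMS15} obtained almost linear time for every fixed pattern with an algorithm that does not know the pattern, and their bound was sharpened by Chalermsook, Pettie and Yingchareonthawornchai~\cite{CPY24}.

The optimal algorithm of Opler~\cite{Opl24} has two components.
One is a multi-way merge for up to $n/\log n$ sorted runs.
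The other sorts pieces of length about $\log\log\log n$ by searching through all decision trees until it finds one as good as Fredman's.
Each component needs an additional argument for repeated values: a classification of the merging rounds for the first, and an enumeration of $\pi$-avoiding matrices for the second.

\paragraph{Search trees and the unified bound.}
Two further routes to the optimal bound have appeared recently.
D\"urr, Merino, W\k{e}grzycki and Yingchareonthawornchai~\cite{DMWY26} sort by insertion into an online binary search tree, which they build from a recursive decomposition of keys and time and a simulation of multi-finger search trees.
Cao, Qi and Wang~\cite{CQW26} show that the \emph{unified bound} of a $\pi$-avoiding sequence is $O((\log c_\pi+1)\cdot n)$, and they construct a binary search tree that attains the unified bound.
Van der Hoog, Rotenberg and Rutschmann~\cite{HRR26} observe that insertion sort with the dictionary of B\u{a}doiu, Cole, Demaine and Iacono~\cite{BCDI07} attains it too.
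Together, these facts give a quick derivation of Opler's theorem in which the difficulty lies inside the data structure.
The paper~\cite{HRR26} also gives a simple algorithm for this bound, \textsc{SkeletonSort}, which is randomized and requires distinct keys.
Its deterministic algorithm \textsc{SproutSort} addresses offline search trees and is given the ranks of the keys.

\subsection{Our result}

We prove Opler's theorem in full: the algorithm is deterministic, it allows repeated values, and the bound counts all operations, not only comparisons.

\begin{theorem}\label{thm:main}
There is a deterministic comparison-based algorithm with the following property.
For every permutation $\pi$ of length at least two, it sorts every $\pi$-avoiding sequence of length $n$ in $O((\log c_\pi+1)\cdot n)$ time.
The algorithm receives no information about $\pi$, and the implicit constant is absolute.
\end{theorem}

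The idea is as follows.
We sort blocks of $k^2$ consecutive elements, cut them into groups of $k$ elements, and order the groups by their maxima with a recursive call.
If $k$ is much larger than $c_\pi$, the resulting sequence is almost sorted: we can drop an $O(c_\pi/k)$ fraction of its elements and put the rest in order by sorting blocks once more.
A second recursive call sorts the dropped elements, and we merge them back.
Squaring $k$ in each recursive call removes the need to know $c_\pi$.
The only non-elementary fact we use is that $c_\pi$ is finite.

Several ingredients have earlier sources.
Applying the Marcus--Tardos theorem to the grid formed by sorted runs and intervals of values is the key idea of Opler's merge~\cite{Opl24}, and grid counts also underlie~\cite{CQW26,DMWY26}.
Closest to our recursion is the block contraction of~\cite{DMWY26}, which, given the ranks, solves strips of width $\Theta(c_\pi)$ locally and recurses on one point from each occupied cell.
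Taking every $k$th element of each sorted block is regular sampling~\cite{SS92}, and ordering groups by recursively sorting their maxima goes back to merge insertion~\cite{FJ59}.
Setting aside misplaced elements and merging them back is familiar from adaptive sorting~\cite{CK80,LP90}.
Recursing first on a sample and then on what the sample fails to settle is the scheme of~\cite{BFPRT73,KKT95}, and repeated squaring of a guess is used, for example, in~\cite{Cha96}.
Our contribution is the combination of these steps in Algorithm~\ref{alg:sort}, and the observation that the grid count bounds the number of dropped elements.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelims} recalls the definition of $c_\pi$.
Section~\ref{sec:reduction} reduces sorting a sequence to sorting two short subsequences, and Section~\ref{sec:algo} derives Theorem~\ref{thm:main} by applying the reduction recursively.

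\section{Preliminaries}\label{sec:prelims}

\paragraph{Matrices and avoidance.}
Logarithms are binary, and $[m]=\{1,\dots,m\}$.
Throughout, $\pi$ is a permutation of length $\ell\ge2$.
We write $M(i,r)$ for the entry of a matrix $M$ in column $i$ and row $r$, with rows counted from the bottom.
A binary matrix $M$ \emph{contains} $\pi$ if there are columns $i_1<\dots<i_\ell$ and rows $r_1<\dots<r_\ell$ such that $M(i_p,r_{\pi_p})=1$ for all $p\in[\ell]$.
If not, it \emph{avoids} $\pi$.

\paragraph{F\"uredi--Hajnal limits.}
Let $\ex_\pi(m)$ be the largest number of 1-entries in an $m\times m$ binary matrix that avoids $\pi$.
The Marcus--Tardos theorem~\cite{MT04} says that $\sup_m \ex_\pi(m)/m$ is finite.
The following consequence is standard (see~\cite{Cib09}), and we include its proof for completeness.

\begin{lemma}\label{lem:limit}
The limit $c_\pi=\lim_{m\to\infty}\ex_\pi(m)/m$ exists, $1\le c_\pi<\infty$, and $\ex_\pi(m)\le c_\pi m$ for all $m\ge1$.
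\end{lemma}

\begin{proof}
By reflecting, we may assume that $\pi_1>\pi_\ell$.
Place $\pi$-avoiding matrices of sizes $a\times a$ and $b\times b$ in the bottom-left and top-right corners of an $(a+b)\times(a+b)$ zero matrix.
In an occurrence of $\pi$, the last entry is below and to the right of the first.
These two entries would lie in the same corner, and so would all entries in between, which is impossible.
Thus $\ex_\pi(a+b)\ge\ex_\pi(a)+\ex_\pi(b)$.
By Fekete's lemma, the limit exists and equals $\sup_m\ex_\pi(m)/m$, which is finite and at least $\ex_\pi(1)=1$.
\end{proof}

\section{Reduction to two short subsequences}\label{sec:reduction}

This section analyzes a single call of the algorithm.

\begin{theorem}\label{thm:reduction}
Let $k\ge2$ be an integer and let $S$ be a sequence of length $n>k^2$.
Without any knowledge of $\pi$, we can sort $S$ in $O(n\log k)$ time plus the time needed to sort two disjoint subsequences $L$ and $D$ of $S$.
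If $S$ avoids $\pi$, then $|L|+|D|\le 2c_\pi n/k$.
\end{theorem}

\paragraph{Description of the algorithm.}
The reduction is given by lines~\ref{line:blocks}--\ref{line:merge} of Algorithm~\ref{alg:sort}; see Figure~\ref{fig:example} for an example.
In this section, the two recursive calls may be replaced by any correct sorting procedure.
Whenever we cut a list into pieces of a given size, the last piece may be smaller.
There are $m=\lceil n/k^2\rceil$ blocks.
The last one yields between $1$ and $k$ groups and every other one yields exactly $k$, so the number of batches is also $m$.

\begin{algorithm}[t]
\caption{$\textsc{Sort}(S,k)$. The initial call has $k=2$.}\label{alg:sort}
\begin{algorithmic}[1]
\State If $|S|\le k^2$, sort $S$ by merge sort and return it.
\State Cut $S$ into \emph{blocks} $B_1,\dots,B_m$ of $k^2$ consecutive elements, and sort each by merge sort.\label{line:blocks}
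\State Cut each sorted block into \emph{groups} of $k$ consecutive elements. The last element of a group is its \emph{leader}. Let $L$ be the subsequence of $S$ formed by the leaders.
\State List the groups in the order in which their leaders appear in $\textsc{Sort}(L,k^2)$.
\State Cut this list into \emph{batches} $C_1,\dots,C_m$ of $k$ consecutive groups. Let $z_j$ be the last leader in $C_j$, and let $z_0=-\infty$.
\State From each $C_j$, \emph{drop} the elements strictly smaller than $z_{j-1}$. Let $D$ be the subsequence of $S$ formed by the dropped elements.
\State Sort the rest of each batch by merge sort, and concatenate the results into a list $K$.
\State Return the two-way merge of $K$ and $\textsc{Sort}(D,k^2)$.\label{line:merge}
\end{algorithmic}
\end{algorithm}

\begin{figure}[t]
\[
\begin{array}{lc|c|c}
\text{blocks} & 3\;\;1\;\;11\;\;4 & 2\;\;6\;\;5\;\;7 & 9\;\;8\;\;12\;\;10\\[2pt]
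\text{groups} & (1\;\;\mathbf{3})(4\;\;\mathbf{11}) & (2\;\;\mathbf{5})(6\;\;\mathbf{7}) & (8\;\;\mathbf{9})(10\;\;\mathbf{12})\\[2pt]
\text{batches} & (1\;\;\mathbf{3})(2\;\;\mathbf{5}) & (6\;\;\mathbf{7})(8\;\;\mathbf{9}) & (\underline{4}\;\;\mathbf{11})(10\;\;\mathbf{12})\\[2pt]
K & 1\;\;2\;\;3\;\;5 & 6\;\;7\;\;8\;\;9 & 10\;\;11\;\;12
\end{array}
\qquad
M=\begin{pmatrix}1&0&1\\0&1&1\\1&1&0\end{pmatrix}
\]
\caption{One call with $k=2$. Leaders are bold, $z_1=5$ and $z_2=9$. Only the element $4$ is dropped. On the right is the matrix from the proof of Claim~\ref{claim:size}.}\label{fig:example}
\end{figure}

\paragraph{Correctness.}
The leaders are listed in non-decreasing order, so every leader in $C_j$ lies in $[z_{j-1},z_j]$.
In particular, no leader is dropped, and $L$ and $D$ are disjoint.
No element exceeds its leader, so all elements that remain in $C_j$ lie in $[z_{j-1},z_j]$ as well.
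Therefore $K$ is sorted, and line~\ref{line:merge} returns $S$ in sorted order.

\paragraph{Running time.}
Every block and every batch has at most $k^2$ elements, so the merge sorts take $O(n\log k)$ time in total.
We let each element carry its position in $S$, and each leader a pointer to its group.
Then $L$ and $D$ are extracted, in their original order, by marking positions and scanning $S$.
Thus all other steps outside the recursive calls take $O(n)$ time.

The next claim completes the proof of Theorem~\ref{thm:reduction}.

\begin{claim}\label{claim:size}
If $S$ avoids $\pi$, then $|L|+|D|\le 2c_\pi n/k$.
\end{claim}

\begin{proof}
Assign to each element $x$ the row
\[
\row(x)=1+\bigl|\{j\in[m-1] : z_j\le x\}\bigr|\in[m].
\]
This is a non-decreasing function of the value of $x$, so $\row(x)<\row(y)$ implies $x<y$.
Let $M$ be the $m\times m$ binary matrix with $M(i,r)=1$ exactly when $B_i$ has an element in row $r$.
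If $M$ contained $\pi$, then choosing one element of $S$ for each 1-entry of the occurrence would give an occurrence of $\pi$ in $S$.
Hence $M$ has at most $c_\pi m$ 1-entries by Lemma~\ref{lem:limit}.

Call a group \emph{split} if its elements are not all in the same row.
If column $i$ of $M$ has $t$ 1-entries, then the row changes exactly $t-1$ times along the sorted block $B_i$, so at most $t-1$ groups of $B_i$ are split.
Summing over the $m$ columns, at most $(c_\pi-1)m$ groups are split.

If $x$ is dropped from $C_j$ and $y$ is its leader, then $x<z_{j-1}\le y$, and so $\row(x)<\row(y)$.
Thus every dropped element belongs to a split group, which gives $|D|\le(c_\pi-1)mk$.
There are at most $mk$ groups, so $|L|\le mk$.
Finally, $n>k^2$ implies $m\le 2n/k^2$, and therefore
\[
|L|+|D|\le c_\pi mk\le 2c_\pi n/k.\qedhere
\]
\end{proof}

\section{The algorithm}\label{sec:algo}

It remains to add up the costs over the levels of the recursion.

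\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be a $\pi$-avoiding sequence of length $n$, and run $\textsc{Sort}(S,2)$.
The input of every call is a subsequence of $S$, and so it avoids $\pi$.
Calls at depth $t=0,1,\dots$ have the parameter $k_t=2^{2^t}$.
They make no further calls once $k_t^2\ge n$, so the recursion terminates, and every parameter is at most $\max(2,n)$.
The output is sorted by induction, using Theorem~\ref{thm:reduction}.

Let $N_t$ be the total length of the inputs at depth $t$.
Charging each call on an empty input to its parent, the work done at depth $t$ is $O(N_t\log k_t)=O(2^tN_t)$.
The inputs of the two children of a call are disjoint and satisfy the size bound of Theorem~\ref{thm:reduction}, so
\[
N_0=n,\qquad N_{t+1}\le N_t\cdot\min\{1,\,2c_\pi/k_t\}.
\]
Let $\tau$ be the least depth with $k_\tau\ge8c_\pi$.
Then $N_t\le n$ for all $t$, and $N_{\tau+j}\le n/4^j$ for all $j\ge0$.
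Since $c_\pi\ge1$, we have $\tau\ge1$, and $k_{\tau-1}<8c_\pi$ gives $2^\tau<2\log(8c_\pi)$.
Consequently,
\[
\sum_{t\ge0}2^tN_t\;\le\;\sum_{t<\tau}2^t n+\sum_{j\ge0}2^{\tau+j}\frac{n}{4^j}\;\le\;3\cdot2^\tau n\;\le\;6n\log(8c_\pi),
\]
and the running time is $O((\log c_\pi+1)\cdot n)$.
\end{proof}

\end{document}
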